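\documentclass[a4paper]{jpconf}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ri}{r_\mathrm{in}}
\newcommand{\ro}{r_\mathrm{out}}
\newcommand{\Vi}{V_\mathrm{in}}
\newcommand{\Mc}{M_\mathrm{c}}
\newcommand{\Md}{M_\mathrm{d}}
\begin{document}
\title{Weighted virial identities and the rotation of post-Newtonian black-hole--disk systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite selfgravitating barotropic disk around a point mass $\Mc$ must somewhere rotate faster than a test particle orbiting $\Mc$ alone. The result holds for any rotation law, thickness and mass ratio. For the Keplerian law $\omega_0/r^{3/2}$ it gives $\omega_0^2>G\Mc+\frac1{24}G\Md(\ri/\ro)^{11/4}$, where $\Md$ is the mass of the disk and $\ri$, $\ro$ are its radii. This proves the lower bound conjectured by Mach, Malec and Pir\'og. The same inequality controls the first post-Newtonian (1PN) correction to the angular velocity. For a polytrope with exponent $\gamma$, anti-dragging removes on average less than the fraction $12\gamma v_\mathrm{in}^2/c^2$ of the speed-up, where $v_\mathrm{in}$ is the orbital speed at the inner edge.

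The proofs rest on virial identities with a radial weight, which contain the known 1PN identities for these systems as the case of constant weight. We also obtain a 1PN virial theorem that tests the hydrodynamical equation, to which the known identities are insensitive.
\end{abstract}

\section{Introduction}

Jaranowski, Mach, Malec and Pir\'og \cite{JMMP,JMMPvir} constructed 1PN models of a gaseous disk that orbits a black hole and feels its own gravity. At the Newtonian level the angular velocity is $\omega_0/r^{3/2}$, with $r$ the cylindrical radius. They found that the 1PN correction has two parts of opposite sign, a geometric dragging and a hydrodynamical anti-dragging. In \cite{JMMPvir} they derived two 1PN virial identities and used them to test their numerical solutions.

Behind these models stands a Newtonian question: how does $\omega_0^2$ compare with $G\Mc$? On the evidence of thousands of numerical solutions, Mach, Malec and Pir\'og \cite{MMP} conjectured that barotropic Keplerian disks obey
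\begin{equation}
\label{conj}
G\Mc<\omega_0^2<G(\Mc+\Md).
\end{equation}
The lower bound says that Kepler's formula always overestimates the central mass. They proved it when the Bernoulli constant is nonnegative, which covers infinite disks, and showed that $\omega_0^2\to G\Mc$ in several limits. To our knowledge the case of finite disks has remained open. The sign is not obvious, because the outer part of a disk pulls the inner part outwards, and pressure also tends to expand a torus. Relativistic versions of the upper bound were proposed in \cite{KMM}.

The 1PN correction raises a second question. If selfgravity does speed up the rotation, can anti-dragging cancel the gain? Both effects vanish with the mass of the disk, so a weak field alone does not settle this uniformly in the parameters.

Virial relations are the natural tool here. The Newtonian one with a point mass is due to Mach \cite{Mach}, and the 1PN one for a fluid alone to Chandrasekhar \cite{Chandra}. Exact relativistic identities are known as well \cite{GB}, also in the presence of a horizon \cite{HOPR,GV}. We know of no way to read the sign of $\omega_0^2-G\Mc$ from any of them.

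In this paper we construct a weighted identity in which every term can be estimated, and use it to answer both questions. Sections 2 and 3 contain the model and the results. Section 4 establishes two monotonicity properties of the density, and Section 5 derives the identities and completes the proofs. The work is entirely analytic.

\section{Description of the model}

We use cylindrical coordinates $(r,\phi,z)$ and write $R=|\mathbf x|$. A point mass $\Mc>0$ rests at the origin. As in \cite{JMMPvir}, the subscripts 0 and 1 denote the terms of order $c^0$ and $c^{-2}$.

The Newtonian disk is a bounded, connected, axially symmetric open set $D$ whose closure does not meet the axis. The least and greatest values of $r$ on $\overline D$ are $\ri$ and $\ro$. The specific enthalpy $h_0$ is continuous on $\overline D$, positive in $D$ and zero on $\partial D$. In $D$ the density and the pressure are
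\[ \rho_0=f(h_0),\qquad p_0=\int_0^{h_0}f(h)\,dh, \]
where $f$ is any positive nondecreasing function on $(0,\infty)$. Both vanish outside $D$. This class includes polytropes, incompressible fluids and fluids with phase transitions, and always $p_0\le\rho_0h_0$. The angular velocity $\Omega_0(r)$ is any continuous function on $[\ri,\ro]$. We do not assume equatorial symmetry.

The Newtonian equations are
\begin{gather}
U_0=-\frac{G\Mc}{R}-V,\qquad V(\mathbf x)=G\int d^3y\,\frac{\rho_0(\mathbf y)}{|\mathbf x-\mathbf y|},\\
h_0=-U_0+\int dr\,r\Omega_0^2+C_0\quad\text{in }\overline D. \label{bern}
\end{gather}
Since $\rho_0$ is bounded, $V\in C^1(\mathbb R^3)$. We denote by $V(0)$ its value at the origin and by $\Vi$ its value at $(r,z)=(\ri,0)$. The mass of the disk is $\Md=\int d^3x\,\rho_0$.

At the 1PN level we take the model of \cite{JMMP,JMMPvir}, with $p=K\rho^\gamma$, $\gamma>1$, and $\Omega_0=\omega_0r^{-3/2}$, $\omega_0>0$. Let $v_0^k$ be the Cartesian components of the Newtonian velocity, and put
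\[ v=r\Omega_0,\qquad S=2p_0+\rho_0(h_0-2U_0+2v^2). \]
The 1PN equations of that model can be written as
\begin{gather}
\Delta A^k=-16\pi G\rho_0v_0^k,\qquad \Delta U_1'=4\pi G(\rho_1+S),\qquad U_1''=\frac{G\Mc V(0)}{R}, \label{fields}\\
h_1=-U_1'-U_1''-\Omega_0A_\phi+2h_0v^2+\tfrac12v^4+\tfrac12h_0^2-2(h_0+U_0)^2-C_1. \label{bern1}
\end{gather}
Here $\rho_1=\rho_0h_1/[(\gamma-1)h_0]$ in $D$, and the potentials vanish at infinity. The angular velocity through 1PN order is
\begin{equation}
\label{omega}
\Omega=\Omega_0+\frac1{c^2}\left(\frac{3A_\phi}{4r^2}-3h_0\Omega_0\right).
\end{equation}
The two corrections are the dragging and the anti-dragging. One has $A_\phi\ge0$ \cite{JMMP}. Indeed, $A_\phi=4Gr\int d^3y\,\rho_0v\cos(\phi-\phi')/|\mathbf x-\mathbf y|$, and the distance grows with $|\phi-\phi'|\le\pi$.

\section{Results}

Averages over the disk are taken with the probability measure defined by
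\begin{equation}
\label{mean}
\langle g\rangle=\frac{\int d^3x\,\rho_0R^{-11/4}g}{\int d^3x\,\rho_0R^{-11/4}}.
\end{equation}
The excess of the rotation over that of test particles is measured by
\[ \mu=\max_{\ri\le r\le\ro}r^3\Omega_0^2(r)-G\Mc. \]
For the Keplerian law, $\mu=\omega_0^2-G\Mc$.

\begin{theorem}
\label{thN}
Every Newtonian disk of Section 2 satisfies
\begin{equation}
\label{main}
\mu\ \ge\ \frac{G\Md}{24}\left(\frac{\ri}{\ro}\right)^{11/4}+\frac{\ri}{2}\bigl(\Vi-V(0)\bigr)+\frac{\ri}{2}\left\langle h_0-\frac{p_0}{\rho_0}\right\rangle ,
\end{equation}
and the last two terms are nonnegative. In particular no disk has $r^3\Omega_0^2\le G\Mc$ everywhere, and every Keplerian disk has $\omega_0^2>G\Mc$.
\end{theorem}

This proves the lower half of (\ref{conj}). The inequality between $\mu$ and the first term is strict, because the proof shows $k(t)\ge17/98>1/6$ in (\ref{k}) below. The first term also bounds the mass of the disk by its radii and the excess $\mu$, whatever the equation of state.

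The second term bears on the upper half of (\ref{conj}). Let $d$ be the diameter of the meridional cross-section of $D$. A point of $D$ at azimuth $\phi\in[-\pi,\pi]$ lies within the distance $(d^2+\ro^2\phi^2)^{1/2}$ of the point of the inner edge at azimuth zero. Hence $\Vi\ge G\Md\operatorname{arsinh}(\pi\ro/d)/(\pi\ro)$, while $V(0)\le G\Md/\ri$. This gives
\begin{equation}
\mu\ge\frac{G\Md}{2}\left(\frac{\ri}{\pi\ro}\ln\frac{2\pi\ro}{d}-1\right).
\end{equation}
Thus any Keplerian disk with $d\le10^{-4}\ro$ violates the upper bound in (\ref{conj}). This is an a priori statement, and we do not construct such disks here. The ordinary virial relation gives $\mu\le\frac12\ro\max V$ for Keplerian disks \cite{MMP}. So (\ref{main}) is sharp to leading order for slender rings with $\max V/\Vi\to1$.

The third term controls the enthalpy, and with it the anti-dragging.

\begin{theorem}
\label{thPN}
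For a 1PN Keplerian polytropic disk let $\epsilon=12\gamma\,\omega_0^2/(c^2\ri)$. Then
\begin{equation}
\label{pn}
\bigl\langle r^{3/2}\Omega\bigr\rangle-\sqrt{G\Mc}\ >\ (1-\epsilon)\bigl(\omega_0-\sqrt{G\Mc}\bigr).
\end{equation}
The part of $D$ in which $r^{3/2}\Omega\le\sqrt{G\Mc}$ has measure less than $\epsilon$ with respect to (\ref{mean}). On $\partial D$ one has $r^{3/2}\Omega>\sqrt{G\Mc}$.
\end{theorem}

Selfgravity therefore wins on average whenever $\epsilon\le1$, uniformly in the mass and the shape of the disk. For $\gamma=5/3$ it suffices that the speed $v_\mathrm{in}=\omega_0/\sqrt{\ri}$ is at most $0.22c$. In the models of \cite{JMMP} this speed is of the order of $0.1c$. Theorem \ref{thPN} refers to the coordinates and the 1PN splitting of \cite{JMMP,JMMPvir}. We claim neither a pointwise bound in the interior nor a result in full general relativity.

As we shall see, the two 1PN identities of \cite{JMMPvir} hold for arbitrary sources in the Poisson equations (\ref{fields}). They therefore cannot detect an error in (\ref{bern1}). The following relation does involve that equation, and it contains no derivatives.

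\begin{theorem}
\label{thV}
For $1<\gamma\le2$, every solution of (\ref{fields}) and (\ref{bern1}) with bounded $h_1$ satisfies
\begin{equation}
\label{vir1}
\begin{split}
\int_D d^3x\,\Bigl[&3\rho_0h_1+\rho_1(U_0+v^2)-4p_0U_0\\
&+\rho_0\bigl(U_1''+\Omega_0A_\phi+h_0U_0-5h_0v^2-2U_0^2-4U_0v^2+v^4\bigr)\Bigr]=0.
\end{split}
\end{equation}
\end{theorem}

\section{Shape of the disk}

In this section and in Section 5.2 we drop the subscript 0 and put $m=G\Mc$. Let $H$ be the right-hand side of (\ref{bern}), regarded as a $C^1$ function on the whole shell $\ri\le r\le\ro$. Since $H=0$ on $\partial D$, a curve that starts in $D$ stays in $D$ as long as $H$ does not decrease along it.

The first lemma is a version of Lichtenstein's symmetry theorem \cite{Licht}. We prove it by moving planes (cf.\ \cite{GNN}), in order to include the point mass.

\begin{lemma}
\label{vert}
The density is even in $z$ and nonincreasing in $|z|$. Moreover $z\partial_zV\le0$, $H(\ri,0)=0$ and $\Vi\ge V(0)$.
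\end{lemma}

\begin{proof}
Let $\mathbf x^\lambda$ be the mirror image of $\mathbf x$ in the plane $z=\lambda$. Call $\lambda>0$ good if $\rho(\mathbf x^\lambda)\ge\rho(\mathbf x)$ whenever $z>\lambda$. All large $\lambda$ are good. For good $\lambda$ and $z>\lambda$,
\begin{equation}
\label{refl}
V(\mathbf x^\lambda)-V(\mathbf x)=G\int_{y^3>\lambda}d^3y\,\bigl(\rho(\mathbf y^\lambda)-\rho(\mathbf y)\bigr)\left(\frac1{|\mathbf x-\mathbf y|}-\frac1{|\mathbf x^\lambda-\mathbf y|}\right)\ge0.
\end{equation}
Let $\lambda_0\ge0$ be the least number such that all $\lambda>\lambda_0$ are good, and suppose $\lambda_0>0$. The quotient
\[ Q(\mathbf x,\lambda)=\frac{H(\mathbf x^\lambda)-H(\mathbf x)}{z-\lambda} \]
extends continuously to the compact set $\{\mathbf x\in\overline D,\ \lambda_0/2\le\lambda\le z\}$. For $\lambda\ge\lambda_0$ the contribution of $V$ to $Q$ is nonnegative, by (\ref{refl}) and continuity. The contribution of $m/R$ is $4m\lambda/[R\,|\mathbf x^\lambda|\,(R+|\mathbf x^\lambda|)]>0$. By compactness there is $\lambda_1\in(\lambda_0/2,\lambda_0)$ such that $Q>0$ for $\lambda\ge\lambda_1$.

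Take $\mathbf x\in D$ and $\lambda_1\le\lambda<z$. On the segment formed by the points $\mathbf x^{\lambda'}$, $\lambda\le\lambda'\le z$, we have $H\ge H(\mathbf x)>0$. The segment thus lies in $D$, and $\rho(\mathbf x^\lambda)\ge\rho(\mathbf x)$ because $f$ is nondecreasing. So every $\lambda\ge\lambda_1$ is good, a contradiction. Hence $\lambda_0=0$.

Repeating the argument from below, we get $\rho(r,z_1)\ge\rho(r,z_2)$ whenever $|z_1|<|z_2|$. It follows that $V$, $H$ and the open set $D$ are symmetric in $z$, and so is $\rho$. Letting $z\to\lambda$ in (\ref{refl}) gives $z\partial_zV\le0$. Since $(r,z)\in D$ implies $(r,0)\in D$, the point $(\ri,0)$ lies on $\partial D$. Finally, $V$ is harmonic in the cylinder $r<\ri$, vanishes at infinity, and is at most $\Vi$ on the boundary of the cylinder. The maximum principle gives $V(0)\le\Vi$.
\end{proof}

The next lemma is the step that allows for disks of any thickness. Its proof adapts the classical device of comparing with a positive supersolution \cite{PW}, here $-\partial_zV$.

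\begin{lemma}
\label{ang}
On every sphere $R=\mathrm{const}$ the density is nonincreasing in $|z|$. In particular $\ri\le R\le\ro$ in $D$.
\end{lemma}

\begin{proof}
In the quadrant $r>0$, $z>0$ consider the vector fields
\[ Y_\tau=z\partial_r-(r+\tau)\partial_z,\qquad\tau\ge0. \]
Their orbits are circular arcs running towards the equatorial plane, and those of $Y_0$ lie on the spheres $R=\mathrm{const}$. Let $D^+=D\cap\{z>0\}$ and $\beta=-\partial_zH/z$. By Lemma \ref{vert}, $\beta\ge m/R^3\ge\beta_0$ in $D^+$, where $\beta_0=\min_{\overline D}m/R^3>0$. We have
\[ Y_\tau H=z\,[\partial_rH+(r+\tau)\beta], \]
and $\partial_rH$ is bounded in $D$. So there is a least $\tau\ge0$ for which $Y_\tau H\ge0$ throughout $D^+$. For this $\tau$, an orbit that starts in $D^+$ stays in $D$ until it reaches the plane $z=0$. Hence $\rho$ is nondecreasing along all orbits, and $Y_\tau\rho\ge0$ as a distribution. It remains to show that $\tau=0$.

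Put $u=Y_\tau V$. On axially symmetric functions $(\Delta-r^{-2})Y_0=Y_0\Delta$. In the quadrant we thus have, in the sense of distributions,
\[ (-\Delta+r^{-2})\,u=4\pi G\,Y_\tau\rho-\tau r^{-2}\partial_zV\ \ge\ 0. \]
The continuous function $u$ vanishes on the plane $z=0$, equals $-\tau\partial_zV\ge0$ on the axis, and tends to zero at infinity. It is superharmonic on the set where $u<0$, so that set is empty. Therefore $Y_\tau H=u+zr\Omega^2+\tau mz/R^3\ge\tau\beta_0z$, that is,
\[ \partial_rH+(r+\tau)\beta\ge\tau\beta_0\quad\text{in }D^+. \]
Suppose $\tau>0$. Choose $\kappa>\sup_D|\partial_rH|/\ri$ and $0<\delta\le\min(\tau,\tau\beta_0/\kappa)$. At points where $\beta\ge\kappa$ we already have $\partial_rH+r\beta\ge0$. At the other points $\partial_rH+(r+\tau-\delta)\beta\ge\tau\beta_0-\delta\kappa\ge0$. So $Y_{\tau-\delta}H\ge0$ in $D^+$, which contradicts the minimality of $\tau$.
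\end{proof}

Let $a_l(R)$ be the mass-weighted mean of the Legendre polynomial $P_l(z/R)$ over the sphere of radius $R$. These moments are dominated by those of an equatorial ring.

\begin{lemma}
\label{mult}
$|a_l(R)|\le|P_l(0)|$ for all $l\ge0$.
\end{lemma}

\begin{proof}
The cases of odd $l$ and of $l=0$ are trivial, so let $l\ge2$ be even. By Lemma \ref{ang}, the density on a sphere is a positive superposition of uniform bands $|z|/R<\xi$. It suffices to show that $y(\xi)=\int_0^\xi P_l$ satisfies $|y|\le\xi|P_l(0)|$ on $[0,1]$.

Legendre's equation gives $(1-\xi^2)y''=-l(l+1)y$. Let $\xi_1$ be the first positive zero of $y'=P_l$. On $(0,\xi_1)$ the functions $y$ and $y'$ have the same sign, so $|y'|$ decreases and the claim holds. For $\xi\ge\xi_1$ we use Sonin's function \cite{Szego},
\[ E=y^2+\frac{(1-\xi^2)y'^2}{l(l+1)},\qquad E'=-\frac{2\xi y'^2}{l(l+1)}\le0. \]
It gives $y(\xi)^2\le E(\xi)\le E(\xi_1)=y(\xi_1)^2\le\xi^2P_l(0)^2$.
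\end{proof}

\section{Virial identities}

Throughout this section $L=\mathbf x\cdot\nabla$, and the measure $d^3x$ is omitted from volume integrals.

\subsection{Poisson equations}

Let $g$ be bounded, with compact support away from the origin. Let $\Phi_g=G\int d^3y\,g(\mathbf y)/|\mathbf x-\mathbf y|$, and let $w(R)$ be a $C^1$ weight. Write $R'=|\mathbf y|$ and $w'=w(R')$. Then
\[ 2(w\mathbf x-w'\mathbf y)\cdot(\mathbf x-\mathbf y)=(w+w')|\mathbf x-\mathbf y|^2+(w-w')(R^2-R'^2). \]
Symmetrizing the double integral in $\mathbf x$ and $\mathbf y$, we obtain
\begin{equation}
\label{wvir}
\int wg\left(L\Phi_g+\tfrac12\Phi_g\right)=\frac G4\iint d^3x\,d^3y\;g(\mathbf x)g(\mathbf y)\,\frac{(w-w')(R'^2-R^2)}{|\mathbf x-\mathbf y|^3}.
\end{equation}
For $w=1$ the right-hand side vanishes. The choices $g=\rho_0v_0^k$, summed over $k$, and $g=\rho_1+S$ then give the two 1PN identities of \cite{JMMPvir}. Equation (\ref{wvir}) extends both of them to arbitrary weights.

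We now take $g=\rho_0$ and, until the end of Section 5.2, $w=R^{-11/4}$.

\begin{lemma}
\label{grav}
The integral $J=\int w\rho_0\left[LV+\frac12(V-V(0))\right]$ satisfies
\[ J<-\frac{G\Md}{24}\,\frac{\ri^{7/4}}{\ro^{11/4}}\int w\rho_0 . \]
\end{lemma}

\begin{proof}
Let $dM$ and $dM'$ be the masses of spherical shells with radii $R<R'$, and put $t=R/R'$, so that $w'=t^{11/4}w$. If $\psi$ is the angle between $\mathbf x$ and $\mathbf y$, then
\[ \frac{R'^2-R^2}{|\mathbf x-\mathbf y|^3}=\frac1{R'}\sum_{l\ge0}(2l+1)t^lP_l(\cos\psi). \]
By axial symmetry and the addition theorem, the mean of $P_l(\cos\psi)$ over the two shells is $a_l(R)a_l(R')$. By Lemma \ref{mult} this is at most $P_l(0)^2$. The numbers $b_n=(4n+1)P_{2n}(0)^2$ increase, since
\[ \frac{b_{n+1}}{b_n}=\frac{16n^3+36n^2+24n+5}{16n^3+36n^2+24n+4}, \]
and they tend to $4/\pi$ by Wallis's formula. The mean of the series is therefore at most $1+(4/\pi)t^2/(1-t^2)$. Next,
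\[ V(0)\int w\rho_0=G\iint_{R<R'}dM\,dM'\left(\frac w{R'}+\frac{w'}{R}\right)=G\iint_{R<R'}dM\,dM'\,\frac w{R'}\bigl(1+t^{7/4}\bigr). \]
Inserting both results into (\ref{wvir}) gives
\begin{equation}
\label{k}
J\le-\frac G2\iint_{R<R'}dM\,dM'\,\frac{w\,t^{7/4}}{R'}\,k(t),\qquad k(t)=1+t-\frac4\pi\,t^{1/4}\,\frac{1-t^{11/4}}{1-t^2}.
\end{equation}
With $t=e^{-\sigma}$, the convexity of $\sinh$ yields
\[ \frac{1-t^{11/4}}{1-t^2}=1+t^{11/8}\,\frac{\sinh(3\sigma/8)}{\sinh\sigma}\le1+\frac38t^{11/8}. \]
The tangent to $t^{1/4}$ at $t=(6/7)^4$ shows that $t^{1/4}\le\frac9{14}+\frac25t$. Using also $t^{13/8}\le t$ and $4/\pi<9/7$, we find
\[ k(t)\ge1+t-\frac97\left(\frac9{14}+\frac{31}{40}t\right)\ge\frac{17}{98}>\frac16. \]
By Lemma \ref{ang}, $t^{7/4}/R'\ge\ri^{7/4}/\ro^{11/4}$. Since $w\ge(w+w')/2$ for $R<R'$, we also have $\iint_{R<R'}dM\,dM'\,w\ge\frac12\Md\int w\rho_0$. The lemma follows.
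\end{proof}

\subsection{Newtonian hydrodynamics}

We separate the effect of the central mass off the equatorial plane by writing
\[ H=V-mq+\chi(r),\qquad q=\frac1r-\frac1R,\qquad \frac{d\chi}{dr}=\frac{r^3\Omega^2-m}{r^2}\le\frac\mu{r^2}. \]
The sign of $\mu$ is not yet known. Lemma \ref{vert} gives $\chi(\ri)=-\Vi$, and hence
\begin{equation}
\label{hbound}
h+mq\le V-\Vi+\mu\left(\frac1{\ri}-\frac1r\right)\quad\text{in }D.
\end{equation}

The vector field must be chosen so that $h$ and $mq$ enter the virial relation in exactly this combination. Put $s=r/R\in(0,1]$ and
\[ \mathbf X=w\,(\mathbf x+b\,z\,\mathbf e_z),\qquad b=\frac1{2s(1+s)}. \]
From $Lq=-q$ and $z\partial_zq=s(1+s)q$ we get
\[ \mathbf X\cdot\nabla q=-\tfrac12wq. \]
Further, $\nabla\cdot(w\mathbf x)=w/4$, $z\partial_zw=-\frac{11}4(1-s^2)w$ and $z\partial_zb=(1+2s)(1-s)b$. Thus $\partial_z(wbz)=wb\,[s-\frac34(1-s^2)]$, and
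\[ \nabla\cdot\mathbf X=w\left[\frac12-\frac{(1-s)(3+s)}{8s(1+s)}\right]\le\frac w2. \]
This is the computation that fixes the exponent $11/4$.

The pressure is a Lipschitz function with compact support, and $\nabla p=\rho\nabla H$ almost everywhere. So $\int\nabla\cdot(p\mathbf X)=0$, which is the weighted virial identity
\begin{equation}
\label{hyd}
\int w\rho\left[LV+b\,z\partial_zV+\tfrac12mq+r\frac{d\chi}{dr}\right]+\int p\,\nabla\cdot\mathbf X=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thN}]
In (\ref{hyd}) we use $z\partial_zV\le0$, $r\,d\chi/dr\le\mu/r$ and $\nabla\cdot\mathbf X\le w/2$. This gives
\[ 0\le\int w\rho\left[LV+\frac12(h+mq)+\frac\mu r-\frac12\left(h-\frac p\rho\right)\right]. \]
Insert (\ref{hbound}) and divide by $\int w\rho$:
\[ \frac\mu2\left\langle\frac1r+\frac1{\ri}\right\rangle\ \ge\ -\frac{J}{\int w\rho}+\frac12\bigl(\Vi-V(0)\bigr)+\frac12\left\langle h-\frac p\rho\right\rangle . \]
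The first term on the right is positive by Lemma \ref{grav}. The other two are nonnegative, by Lemma \ref{vert} and because $p\le\rho h$. Hence $\mu>0$, and the left-hand side is at most $\mu/\ri$. Lemma \ref{grav} now gives (\ref{main}).
\end{proof}

\subsection{Post-Newtonian hydrodynamics}

\begin{proof}[Proof of Theorem \ref{thPN}]
For a polytrope $h_0-p_0/\rho_0=h_0/\gamma$. Put $\eta=\omega_0-\sqrt{G\Mc}$. By Theorem \ref{thN} we have $\eta>0$ and $\langle h_0\rangle<2\gamma\mu/\ri$. Also $\mu=\eta\,(\omega_0+\sqrt{G\Mc})<2\omega_0\eta$. Therefore
\begin{equation}
\label{anti}
\left\langle\frac{3\omega_0h_0}{c^2}\right\rangle<\epsilon\,\eta .
\end{equation}
Equation (\ref{omega}) and $A_\phi\ge0$ imply
\[ r^{3/2}\Omega-\sqrt{G\Mc}\ge\eta-\frac{3\omega_0h_0}{c^2}. \]
Averaging gives (\ref{pn}). The left-hand side can be nonpositive only where $3\omega_0h_0/c^2\ge\eta$. By (\ref{anti}) and Markov's inequality, this set has measure less than $\epsilon$. On $\partial D$ we have $h_0=0$, which gives the last claim.
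\end{proof}

\begin{proof}[Proof of Theorem \ref{thV}]
For $\gamma\le2$ the function $\rho_1$ is bounded. The function $p_1=\rho_0h_1$ is Lipschitz, vanishes outside $D$, and has the gradient $\rho_0\nabla h_1+\rho_1\nabla h_0$. Thus
\begin{equation}
\label{start}
\int\left(3\rho_0h_1+\rho_0Lh_1+\rho_1Lh_0\right)=0.
\end{equation}
We insert (\ref{bern1}) into $Lh_1$ and treat the terms in turn. With $B=h_0+U_0$, the Keplerian law gives
\[ Lv^2=-v^2,\qquad LB=v^2,\qquad V+LV=Lh_0-U_0-v^2. \]

The polarized form of (\ref{wvir}) with $w=1$ reads $\int\rho_0LU_1'=\int(\rho_1+S)(V+LV)$. Hence
\[ \int\left(\rho_1Lh_0-\rho_0LU_1'\right)=\int\left[(\rho_1+S)(U_0+v^2)-S\,Lh_0\right]. \]
Next, $-LU_1''=U_1''$. Since $\Omega_0A_\phi=v_0^kA_k$ and $Lv_0^k=-\frac12v_0^k$, identity (\ref{wvir}) with $w=1$ and $g=\rho_0v_0^k$ gives
\[ -\int\rho_0L(\Omega_0A_\phi)=\int\rho_0\Omega_0A_\phi . \]
The remaining terms of (\ref{bern1}) contribute
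\[ \int\rho_0\left[(2v^2+h_0)Lh_0-6h_0v^2-4U_0v^2-v^4\right]. \]
The total coefficient of $Lh_0$ is $\rho_0(2v^2+h_0)-S=2\rho_0B-2(\rho_0h_0+p_0)$. Integrating by parts, these terms become
\[ \int\left[2B\,Lp_0-2L(p_0h_0)\right]=-\int p_0\,(6U_0+2v^2). \]
Finally,
\[ S(U_0+v^2)=2p_0(U_0+v^2)+\rho_0\left(h_0U_0+h_0v^2-2U_0^2+2v^4\right). \]
Adding all contributions to (\ref{start}) gives (\ref{vir1}).
\end{proof}

\end{document}
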